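\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Universal models for l.c.s. structures via convex combinations]
{Universal models for locally conformal symplectic structures via convex combinations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the embedding theorem of Marrero, Mart\'{\i}nez Torres and Padr\'on for exact
locally conformal symplectic manifolds by means of a single explicit formula. The
formula also allows one either to lower the dimension of the model or to remove the
scaling constant. Their universal model for reduction is likewise obtained in one step.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

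A {\it locally conformal symplectic (l.c.s.)} structure on a manifold $M$ of dimension
$2n>2$ is a nondegenerate $2$-form $\Phi$ such that $d\Phi=\omega\wedge\Phi$ for a
closed $1$-form $\omega$, the {\it Lee form} \cite{Va85}. The structure is {\it exact},
with potential $\alpha$, when
\[\Phi=d\alpha-\omega\wedge\alpha .\]
The integrals of $\omega$ over loops generate a subgroup $\Lambda\subset\R$, the
{\it period lattice}, which is called {\it integral} when $\Lambda=\Z$.

The basic compact example is $S^{2N-1}\times S^1$, where $S^{2N-1}\subset\C^N$ is the
unit sphere and $S^1=\R/\Z$. With $z_j=x_j+iy_j$ on $\C^N$ and $\theta$ the coordinate on
the circle, its Lee form is $d\theta$, and its potential and l.c.s. form are
\[\eta_N=\frac12\sum_{j=1}^N(y_j\,dx_j-x_j\,dy_j),\qquad
\Phi_N=d\eta_N-d\theta\wedge\eta_N .\]

Tischler \cite{Ti} showed that compact integral symplectic manifolds embed in projective
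spaces. Marrero, Mart\'{\i}nez Torres and Padr\'on found the l.c.s. counterpart
\cite[Theorem 1]{MMP}, which is the following statement for $N\geq 4n+2$.

\begin{theorem}\label{thm:lcs}
Let $(M,\Phi,\alpha)$ be a compact exact l.c.s. manifold of dimension $2n$ whose Lee form
$\omega$ has integral period lattice. For every $N\geq 4n+1$ there are an embedding
$\Psi\colon M\to S^{2N-1}\times S^1$ and a constant $c>0$ with
\[\Psi^*(c\eta_N)=\alpha,\qquad \Psi^*(d\theta)=\omega,\qquad \Psi^*(c\Phi_N)=\Phi .\]
\end{theorem}

As in \cite{MMP}, the substance of the theorem is a statement about arbitrary $1$-forms.
For $N\geq 2m+2$ it is \cite[Theorem 5]{MMP}.

\begin{theorem}\label{thm:forms}
Let $\Theta$ be a $1$-form on a compact manifold $M$ of dimension $m\geq1$. For every
$N\geq 2m+1$ there are an embedding $z\colon M\to S^{2N-1}$ and a constant $c>0$ with
$z^*(c\eta_N)=\Theta$.
\end{theorem}

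We know of two earlier proofs of such a result. The first is Narasimhan and Ramanan's
construction of universal connections \cite{NR61}, which leads to a sphere of dimension
$8m+3$ (see \cite[Section 1]{MMP}). The second, in \cite{MMP}, reaches dimension $4m+3$.
It embeds $M$ in $\R^{2m}$ by the strong Whitney theorem, extends $\Theta$ to a
neighborhood, and adds a coordinate to land in a sphere. The resulting pullback differs
from $\Theta$ by an exact form. A second map, with one more coordinate, cancels this
error, and a homothety finishes the argument.

Our proof needs no extension, no added coordinate and no correction. We take an
embedding $\varphi$ of $M$ into the hyperplane of $\R^N$ where the coordinates add up to
zero, let $X$ be the vector field dual to $\Theta$ in the induced metric, and put
\[z_j=\sqrt{\frac1N+\frac2c\,X(\varphi_j)}\;\,e^{-i\varphi_j}.\]
The idea of using functions on $M$ as phases, and square roots of positive coefficients
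as moduli, comes from \cite{NR61}. What we add is the relation $\sum\varphi_j=0$. It puts
$z$ on the unit sphere and, at the same time, makes the error term vanish. Moreover, in
the whole range $N\geq4n+2$ of \cite{MMP} only the easy Whitney theorem is used.

The same formula shows that the constant, which in \cite{MMP} depends on the data, can
be fixed in advance.

\begin{theorem}\label{thm:const}
If $N\geq 4n+2$ in theorem \ref{thm:lcs}, or $N\geq 2m+2$ in theorem \ref{thm:forms},
then $c>0$ may be prescribed arbitrarily. In particular one may take $c=1$.
\end{theorem}

Noncompact models, from which l.c.s. structures of the first kind arise by reduction,
are also given in \cite{MMP}, following work of Gotay and Tuynman in the symplectic case
\cite{GT89}. For $\mu\in\R^k$ consider
\[M_{k,N}=\R\times\R\times T^*(\T^k\times\R^N),\qquad
\omega_\mu=ds+\sum_{j=1}^k\mu_j\,d\theta_j,\qquad \alpha_{k,N}=du-\lambda ,\]
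where $s,u$ are the first two coordinates and $\lambda$ is the Liouville form. The next
result is proved in \cite[Theorem 3]{MMP} in four stages, for manifolds of finite type and
$N\geq4n+k$. The terminology is recalled in section \ref{sec:red}.

\begin{theorem}\label{thm:red}
Let $(M,\Phi,\alpha)$ be an l.c.s. manifold of the first kind of dimension $2n$ whose
period lattice has a finite basis $\mu_1,\dots,\mu_k$. For every $N\geq4n$ it is
isomorphic to the reduction of $(M_{k,N},\alpha_{k,N},\omega_\mu)$ by a strongly
reducible submanifold.
\end{theorem}

Sections \ref{sec:forms} and \ref{sec:lcs} contain the entire proof of theorems
\ref{thm:forms} and \ref{thm:lcs}. The two supplements, theorems \ref{thm:const} and
\ref{thm:red}, are proved afterwards in sections \ref{sec:const} and \ref{sec:red}. No
result of \cite{MMP} is used.

\section{Universal models for 1-forms}\label{sec:forms}

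We use Whitney's embedding theorem. In its easy form, it says that a manifold of
dimension $m$ embeds in $\R^{2m+1}$ \cite[Theorem 6.15]{Lee}. The strong form, with target
$\R^{2m}$ for $m\geq1$ \cite{Wh44}, is needed below only for the extra value $N=2m+1$.
We also use the expression of $\eta_N$ in polar coordinates:
\begin{equation}\label{eq:polar}
\eta_N=\frac12\sum_{j}\rho_j\,d\varphi_j\qquad\text{when }
z_j=\sqrt{\rho_j}\,e^{-i\varphi_j},\ \rho_j>0 .
\end{equation}

\begin{proof}[Proof of theorem \ref{thm:forms}]
Choose an embedding $\varphi=(\varphi_1,\dots,\varphi_N)$ of $M$ into
\[H=\{t\in\R^N : t_1+\dots+t_N=0\}\cong\R^{N-1},\]
scaled so that $|\varphi_j|<\pi$ for all $j$. Let $X$ be the vector field dual to $\Theta$
for the induced metric $\sum d\varphi_j^2$, and set $a_j=X(\varphi_j)$. Then
\begin{equation}\label{eq:data}
\Theta=\sum_j a_j\,d\varphi_j,\qquad \sum_j\varphi_j=0,\qquad \sum_j a_j=0 .
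\end{equation}
By compactness we can take $c>2N\max_{j,x}|a_j(x)|$. Define
\begin{equation}\label{eq:map}
z_j=\sqrt{\frac1N+\frac{2a_j}{c}}\;\,e^{-i\varphi_j},\qquad j=1,\dots,N.
\end{equation}
The radicands are positive and add up to $1$, so $z$ is a smooth map into $S^{2N-1}$. It
is an embedding, because the embedding $\varphi$ is recovered smoothly from it by
$\varphi_j=-\operatorname{Arg}z_j$. Finally, \eqref{eq:polar} and \eqref{eq:data} give
\[z^*(c\eta_N)=\frac{c}{2N}\sum_j d\varphi_j+\sum_j a_j\,d\varphi_j=\Theta .\qedhere\]
\end{proof}

\begin{remark}
The covectors $\frac c2\,d\varphi_j$ span each cotangent space and have barycenter $0$.
For large $c$, therefore, $\Theta$ is a convex combination of them, and the $|z_j|^2$ are
the weights. In the lemma of \cite[Section 3]{NR61}, positivity is achieved instead by
writing each coefficient as a difference of two positive functions. This takes two
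complex coordinates with opposite phases for each coefficient, and a last one to
normalize.
\end{remark}

\section{Locally conformal symplectic structures}\label{sec:lcs}

The passage from $1$-forms to l.c.s. structures is the same as in \cite{MMP}.

\begin{proof}[Proof of theorem \ref{thm:lcs}]
Theorem \ref{thm:forms}, with $m=2n$, gives an embedding $z\colon M\to S^{2N-1}$ and $c>0$
with $z^*(c\eta_N)=\alpha$. Fix a base point $x_0$ in each component of $M$. Since
$\omega$ is closed and has integer periods,
\begin{equation}\label{eq:tau}
\tau(x)=\int_{x_0}^x\omega \pmod{\Z}
\end{equation}
is a well defined smooth map to $S^1$, and $\tau^*d\theta=\omega$. Then $\Psi=(z,\tau)$ is
an embedding which pulls back $c\eta_N$ to $\alpha$ and $d\theta$ to $\omega$. Hence it
pulls back $c\Phi_N$ to $d\alpha-\omega\wedge\alpha=\Phi$.
\end{proof}

\begin{remark}
The map $\Psi$ matches the Lee forms, and both period lattices equal $\Z$. This is what
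is meant in \cite{MMP} by a {\it full strict morphism}, so the last assertion of
\cite[Theorem 1]{MMP} holds as well.
\end{remark}

\section{Prescribing the constant}\label{sec:const}

Stretching $\varphi$ shrinks the coefficients $a_j$, which permits a smaller $c$. The
phases then wind around the torus, and we must keep the map injective. For this we adapt
Whitney's generic projection argument.

\begin{proof}[Proof of theorem \ref{thm:const}]
By section \ref{sec:lcs} it is enough to treat theorem \ref{thm:forms}. Fix $c>0$ and
$N\geq2m+2$, and take $\varphi,a\colon M\to H$ as in section \ref{sec:forms}, so that
$\Theta=\langle a,d\varphi\rangle$. The set
\[D=\{\varphi(x)-\varphi(y): x,y\in M\}\]
has measure zero in $H$, being a smooth image of $M\times M$ with $2m<\dim H$. Put
$\Gamma=H\cap2\pi\Z^N$. For each of the countably many nonzero $v\in\Gamma$, the map
$L\mapsto Lv$ is a linear surjection $\operatorname{End}(H)\to H$, so
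$\{L: Lv\in D\}$ has measure zero. Hence there are arbitrarily small invertible
$L\in\operatorname{End}(H)$ with $Lv\notin D$ for all nonzero $v\in\Gamma$.

The $H$-valued maps $\varphi'=L^{-1}\varphi$ and $a'=L^*a$, where $L^*$ is the adjoint,
again satisfy \eqref{eq:data}. If $L$ is small enough, then $2N|a'_j|<c$ for all $j$. So
formula \eqref{eq:map}, applied to $\varphi'$ and $a'$, defines a map
$z\colon M\to S^{2N-1}$ with $z^*(c\eta_N)=\Theta$. It is an immersion, since
$z_j/|z_j|=e^{-i\varphi'_j}$ and $\varphi'$ is an immersion. If $z(x)=z(y)$, then
$v=\varphi'(x)-\varphi'(y)$ lies in $\Gamma$ and $Lv\in D$. Thus $v=0$ and $x=y$. As $M$
is compact, $z$ is an embedding.
\end{proof}

\section{Universal models for reduction}\label{sec:red}

An exact l.c.s. structure $(\Phi,\alpha)$ is {\it of the first kind} if the vector field
$B$ defined by $i_B\Phi=-\alpha$ satisfies $\omega(B)=1$ and $\mathcal L_B\Phi=0$
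\cite{Va85}. Define $E$ by $i_E\Phi=-\omega$. Skew-symmetry gives $\alpha(B)=\omega(E)=0$
and $\alpha(E)=-1$. Contracting $d\alpha=\Phi+\omega\wedge\alpha$ then gives
$i_Bd\alpha=i_Ed\alpha=0$. By Cartan's formula, $B$ and $E$ preserve $\alpha$ and
$\omega$. They therefore preserve $\Phi$ and each other, so $[B,E]=0$. On $M_{k,N}$ these
fields are $\partial_s$ and $-\partial_u$.

Following \cite[Section 6]{MMP}, a submanifold $C$ is {\it strongly reducible} if $B$ and
$E$ are tangent to it and
\[\ker(\omega|_C)\cap\ker(\alpha|_C)\cap\ker(d\alpha|_C)\]
is the tangent distribution of a foliation whose leaf space is a quotient manifold of
$C$. The {\it reduction} is this leaf space, with the forms that pull back to $\alpha|_C$
and $\omega|_C$.

The proof below keeps two devices of \cite{MMP}, namely the flows of $B$ and $E$ and the
restriction of covectors to a submanifold. It uses them at once, with no intermediate
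l.c.s. manifolds.

\begin{proof}[Proof of theorem \ref{thm:red}]
Expand the periods of $\omega$ in the basis $\mu$. By de Rham's theorem and
\eqref{eq:tau}, the integer coefficients are the periods of forms $\tau^*d\theta_j$ for
some map $\tau\colon M\to\T^k$. Hence $\omega=df+\sum\mu_j\,\tau^*d\theta_j$ for a function
$f$. Together with a Whitney embedding $M\to\R^N$, the map $\tau$ gives an embedding
$\iota\colon M\to Q=\T^k\times\R^N$.

Let $F(s,u,x)$ be the image of $x$ under the time one flow of $sB-uE$, and let
$W\subset\R^2\times M$ be the open set where it is defined. Each $F(s,u,\cdot)$ is a local
diffeomorphism preserving $\alpha$ and $\omega$. Since $[B,E]=0$, we have
$F_*\partial_s=B$ and $F_*\partial_u=-E$. Therefore
\[F^*\omega=ds+\omega,\qquad F^*\alpha=du+\alpha .\]
The map $F\colon W\to M$ is a surjective submersion. Its fiber over $y$ is connected,
because $v\mapsto(v,F(-v,y))$ parametrizes it by the star-shaped set
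$\{v\in\R^2:(-v,y)\in W\}$.

Now define
\[C=\{(s+f(x),u,p) : (s,u,x)\in W,\ p\in T^*_{\iota(x)}Q,\
p\circ d\iota_x=-\alpha_x\}\subset M_{k,N}.\]
This submanifold is an affine bundle over $W$, and $\partial_s,\partial_u$ are tangent to
it. Let $\pi\colon C\to M$ be the bundle projection followed by $F$. It is a surjective
submersion with connected fibers, and
\[\omega_\mu|_C=ds+\omega=\pi^*\omega,\qquad \alpha_{k,N}|_C=du+\alpha=\pi^*\alpha .\]
On $M$ we have $\ker\omega\cap\ker\alpha\cap\ker d\alpha\subset\ker\Phi=0$, so the
corresponding distribution on $C$ is $\ker d\pi$. Its leaves are the fibers of $\pi$.
Thus $C$ is strongly reducible, and its reduction is $(M,\Phi,\alpha)$.
\end{proof}

\section{Conclusions and future work}

The embedding theorem of \cite{MMP} follows from the easy Whitney theorem and formula
\eqref{eq:map}. That formula also gives $N=4n+1$, or $c=1$ when $N\geq4n+2$. We do not
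claim that these dimensions are optimal, and it would be of interest to find the least
$N$ that works for all compact exact l.c.s. manifolds of dimension $2n$ with integral
period lattice.

\end{document}
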